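\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ass}[Thm]{Assumption}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mgm}{M_{gm}}
\newcommand{\Mcgm}{M_{gm}^c}
\newcommand{\dMgm}{\partial M_{gm}}
\newcommand{\DeffgM}{DM^{eff}_{gm}(k)}
\newcommand{\DgM}{DM_{gm}(k)}
\newcommand{\CHeffM}{CHM^{eff}(k)}
\newcommand{\CHM}{CHM(k)}
\newcommand{\bX}{\overline{X}}
\newcommand{\longto}{\longrightarrow}
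\newcommand{\xto}[1]{\xrightarrow{\;#1\;}}

\begin{document}

\title{Interior motives without weight structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wildeshaus attached a Chow motive, the interior motive, to a smooth scheme
together with an idempotent correspondence, provided that the corresponding
part of the boundary motive avoids weights $-1$ and $0$. We prove his
theorem, with the same hypotheses and conclusions, using neither the
existence of Bondarko's weight structure nor the description of its heart.
The interior motive is exhibited directly as a retract of the motive of a
smooth projective variety.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020): 14F42 (14C15, 18G80).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The title needs a word of explanation. Weights do occur below, since they
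occur in the statement to be proved. What we dispense with is the theorem
that they form a weight structure.

\medskip

The problem goes back to Scholl's motives for modular forms \cite{S}: given
a smooth scheme $X$ which is not proper, find a Chow motive realizing a
prescribed part of its interior cohomology. Wildeshaus's solution starts from
the exact triangle
\[
\dMgm(X)^e \longto \Mgm(X)^e \xto{u} \Mcgm(X)^e \longto \dMgm(X)^e[1] \; ,
\]
where $\dMgm(X)$ is the \emph{boundary motive} \cite{W1} and $e$ is an
idempotent correspondence. His main theorem \cite[Thm.~4.3]{W2} says that if
$\dMgm(X)^e$ is without weights $-1$ and $0$, then $u$ factors through a
canonical effective Chow motive $G$. This motive is universal on both sides,
inherits the action of correspondences, and splits off canonically from every
Chow motive through which $u$ factors.

\medskip

The object $G$ comes from one application of the octahedral axiom. The
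substantial point is that it is a Chow motive. In \cite{W2}, one shows that
$G$ has weight zero, and appeals to Bondarko's theory \cite{Bo}. This takes
the following steps (see \cite[Thm.~1.13, Cor.~1.14]{W2}).
\begin{enumerate}
\item[(i)] Motives of smooth projective varieties generate the effective
geometrical motives \cite[Cor.~3.5.5]{V}.
\item[(ii)] A negative generating sub-category yields weight filtrations of
all objects, and the objects of weight zero are its retracts
\cite[Thm.~4.3.2]{Bo}.
\item[(iii)] The resulting weight structure extends to the pseudo-Abelian
completion \cite[Lemma~5.2.1, Prop.~5.2.2]{Bo}.
\item[(iv)] The weights of $\Mcgm(X)$ are estimated by localization and
induction on the dimension, and those of $\Mgm(X)$ by rigidity of the
category of motives \cite[Thm.~4.3.7]{V}.
\end{enumerate}
The later versions of the construction known to us
(\cite[Constr.~1.17]{W3}, \cite[Sect.~2]{W4}, and the particularly concise
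\cite[Constr.~2.1]{W5}) also rely on the motivic weight structure to obtain
Chow motives. Bondarko's study of objects without weights in a range
\cite{Bo2} likewise takes a weight structure as given.

\medskip

We avoid (i)--(iv) by reversing the order of the argument. In \cite{W2}, the
splitting property comes last, when $G$ is already known to be a Chow motive.
But it can be proved first, from the vanishing of a few groups of morphisms.
It then suffices to factor $u$ through the motive of \emph{one} smooth
projective variety, and the graph of a birational map does this. Being a
retract of that motive, $G$ is a Chow motive.

Beyond the foundations needed to state the theorem, we quote a single result
on motives: the formula of Friedlander and Voevodsky expressing morphisms
from $\Mgm(U)$ to $\Mcgm(Z)[n]$ in terms of cycles. It involves neither
boundary motives nor idempotents. The earlier proof rests on the same theory,
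through \cite[Cor.~4.2.6, Thm.~4.3.7]{V}.

\medskip

Section~\ref{1} recalls this formula, and reads off the vanishing and the
factorization. Section~\ref{2} proves the splitting property in an arbitrary
triangulated category. The octahedron and the cancellation argument used
there are taken from the proofs of \cite[Thm.~2.4, Cor.~2.5]{W2}. Our
contribution is the observation that they do not require $G$ to be a Chow
motive, and can therefore serve to prove that it is one. Section~\ref{3}
deduces Wildeshaus's theorem (Theorem~\ref{Main}). It also gives a proof of
\cite[Cor.~4.4]{W2} in which weights do not appear at all; the lack of such a
proof is pointed out in \cite{W2}.

\medskip

\noindent{\bf Notation and conventions}: Our setting is that of
\cite[Sect.~4]{W2}. The field $k$ is perfect and admits resolution of
singularities \cite[Def.~3.4]{FV}. Schemes are separated and of finite type
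over $k$. The ring $F$ of coefficients is commutative and flat over $\BZ$. We
write $\DeffgM_F \subset \DgM_F$ for the $F$-linear categories of effective
and of all geometrical motives (\cite{V}, \cite[Sect.~16.2.4, 17.1.3]{A});
the inclusion is full \cite[Thm.~4.3.1]{V}. By flatness, passing from $\BZ$
to $F$ tensors the groups of morphisms with $F$. Covariant Chow motives form
full pseudo-Abelian sub-categories $\CHeffM_F \subset \DeffgM_F$ and
$\CHM_F \subset \DgM_F$ \cite[Cor.~4.2.6]{V}, which we take to be closed
under isomorphism.

\section{Orthogonality and cycles}
\label{1}

From the axioms of a weight structure \cite[Def.~1.1.1]{Bo}, we keep only
semi-invariance and orthogonality. Signs are as in \cite{W2}.

\begin{Def} \label{1A}
An \emph{orthogonal pair} in a triangulated category $\CC$ consists of two
classes of objects $\CC_{\le 0}$ and $\CC_{\ge 0}$, whose shifts
$\CC_{\le m} := \CC_{\le 0}[m]$ and $\CC_{\ge m} := \CC_{\ge 0}[m]$ satisfy
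\[
\CC_{\le -1} \subset \CC_{\le 0} \; , \quad
\CC_{\ge 1} \subset \CC_{\ge 0} \; , \quad
\Hom(\CC_{\le 0},\CC_{\ge 1}) = 0 \; .
\]
An object $M$ is \emph{without weights $m,\ldots,n$} if there is an exact
triangle $A \to M \to B \to A[1]$ with $A \in \CC_{\le m-1}$ and
$B \in \CC_{\ge n+1}$. We put
\[
\CL := \{ T \mid \Hom(T,\CC_{\ge 1}) = 0 \} \; , \quad
\CR := \{ T \mid \Hom(\CC_{\le -1},T) = 0 \} \; .
\]
\end{Def}

Thus $\CC_{\le 0} \subset \CL$ and $\CC_{\ge 0} \subset \CR$. Both $\CL$ and
$\CR$ are stable under extensions and direct factors.

\begin{Lem} \label{1B}
(a)~Let $A \to M \xto{\pi} G \to A[1]$ be exact, with $A \in \CC_{\le -2}$.
Then $\pi^* : \Hom(G,T) \to \Hom(M,T)$ is bijective for all $T \in \CR$.
\\[0.1cm]
(b)~Let $B \to G \xto{i} M \to B[1]$ be exact, with $B \in \CC_{\ge 1}$.
Then $i_* : \Hom(T,G) \to \Hom(T,M)$ is bijective for all $T \in \CL$.
\end{Lem}

\begin{proof}
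The adjacent terms of the long exact sequences are $\Hom(A[1],T)$ and
$\Hom(A,T)$ in (a), and $\Hom(T,B)$ and $\Hom(T,B[1])$ in (b). They vanish by
definition.
\end{proof}

Suppose that $G$ lies in $\CC_{\le 0} \cap \CC_{\ge 0}$. In case (a), $M$ is
then without weight $-1$, and the lemma determines $(G,\pi)$ up to unique
isomorphism. In case (b), $M$ is without weight $1$, and the lemma determines
$(G,i)$. As in \cite{W2}, these pairs are denoted by $(\Gr_0 M,\pi_0)$ and
$(\Gr_0 M,i_0)$.

\begin{Def} \label{1C}
In $\CC = \DgM_F$, let $\CC_{\le 0}$ (resp.\ $\CC_{\ge 0}$) be the smallest
class which is stable under extensions and direct factors, and contains
$P[n]$ for all effective Chow motives $P$ and all $n \le 0$ (resp.\
$n \ge 0$).
\end{Def}

The weight structure on $\DeffgM_F$ is built from precisely these classes
(see \cite[proofs of Prop.~1.5 and Thm.~1.13]{W2}), so ``without weights''
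has the same meaning here as in \cite{W2}. We shall only use their
definition.

\begin{Thm}[Friedlander, Voevodsky] \label{1D}
Let $U$ be a smooth scheme of pure dimension $d$, and $Z$ any scheme.
\\[0.1cm]
(a)~$\Hom_{\DeffgM} \bigl( \Mgm(U),\Mcgm(Z)[n] \bigr) = 0$ for all $n > 0$.
\\[0.1cm]
(b)~There is an isomorphism
\[
\Hom_{\DeffgM} \bigl( \Mgm(U),\Mcgm(Z) \bigr) \cong \CH_d(U \times Z) \; ,
\]
compatible with proper push-forward in $Z$. If $Z$ is proper, so that
$\Mcgm(Z) = \Mgm(Z)$, it sends $\Mgm(f)$ to the class of the graph of $f$,
for any $f : U \to Z$.
\end{Thm}

This is \cite[Prop.~4.2.3]{V} combined with \cite[Thm.~8.2]{FV}. For every
$n$, these results identify the group in (a) with the bivariant cycle
cohomology group
\[
A_{0,-n}(U,Z) \cong A_{d,-n}(\Spec k,U \times Z) \; ,
\]
which is zero for $n > 0$, and the Chow group for $n = 0$. The isomorphism
views a cycle relative to $U$ as a cycle on $U \times Z$, whence the two
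compatibilities.

\begin{Cor} \label{1E}
The classes from Definition~\ref{1C} form an orthogonal pair. Every Chow
motive lies in $\CL \cap \CR$. If $X$ is smooth, then $\Mgm(X) \in \CL$ and
$\Mcgm(X) \in \CR$.
\end{Cor}

\begin{proof}
Vanishing of $\Hom$ passes to extensions and direct factors in each variable.
So it suffices to see that
\[
\Hom(N,N'[n]) = \Hom(\Mgm(X),P[n]) = \Hom(P,\Mcgm(X)[n]) = 0
\]
for $n > 0$ and Chow motives $N$, $N'$, $P$, with $P$ effective. After
tensoring with a power of $\BZ(1)[2]$, the motives $N$ and $N'$ are
effective, too. An effective Chow motive is a direct factor of
$\Mgm(Y) = \Mcgm(Y)$, for some smooth projective $Y$. Hence
Theorem~\ref{1D}~(a) applies to all three groups.
\end{proof}

The second consequence rests on a classical device (cmp.\ \cite{M}): a
birational morphism has a section in the sense of correspondences.

\begin{Cor} \label{1F}
If $X$ is smooth, then the canonical morphism $\Mgm(X) \to \Mcgm(X)$ factors
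through $\Mgm(Y)$, for some smooth projective scheme $Y$.
\end{Cor}

\begin{proof}
We may assume $X$ connected. By Nagata's theorem, there is an open immersion
$j : X \to \bX$ with $\bX$ proper and integral. The canonical morphism is the
composition
\[
\Mgm(X) \xto{\Mgm(j)} \Mgm(\bX) = \Mcgm(\bX) \xto{j^*} \Mcgm(X) \; .
\]
Chow's lemma and resolution of singularities give a birational morphism
$p : Y \to \bX$ with $Y$ smooth and projective.\footnote{In terms of
\cite[Def.~3.4]{FV}: choose proper birational morphisms
$Y_3 \to Y_2 \to Y_1 \to \bX$, with $Y_1$, $Y_3$ smooth and $Y_2$ projective,
and then a tower $Y \to Y_1$ of blow-ups with smooth centers which factors
through $Y_3$. The scheme $Y$ is projective over $Y_1$, hence over $Y_2$,
hence over $k$.}
Let $\Gamma \subset X \times Y$ be the closure of the graph of the rational
map $p^{-1} j$. Then $\id_X \times p$ maps $\Gamma$ birationally onto the
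graph of $j$. By Theorem~\ref{1D}~(b), $\Gamma$ defines a morphism
$\gamma : \Mgm(X) \to \Mgm(Y)$ with $\Mgm(p) \circ \gamma = \Mgm(j)$.
\end{proof}

If $X$ has a smooth projective compactification, one simply takes it as
$\bX = Y$, and the proof ends with its displayed line.

\section{The retraction}
\label{2}

Let $\CC$ be any triangulated category with an orthogonal pair. Consider an
exact triangle
\begin{equation} \label{T1}
C \xto{v_-} M_- \xto{u} M_+ \xto{v_+} C[1] \; , \qquad
M_- \in \CL \; , \; M_+ \in \CR \; .
\end{equation}

\begin{Ass} \label{2A}
There is an exact triangle
\begin{equation} \label{T2}
A \xto{c_-} C \xto{c_+} B \xto{\delta_C} A[1] \; , \qquad
A \in \CC_{\le -2} \; , \; B \in \CC_{\ge 1} \; .
\end{equation}
\end{Ass}

The octahedral axiom for the composition $v_- c_-$ gives an object $G$ and
exact triangles
\begin{gather}
A \xto{v_- c_-} M_- \xto{\pi} G \xto{\delta_-} A[1] \; , \label{T3} \\
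B \xto{\delta_+} G \xto{i} M_+ \xto{(c_+[1]) v_+} B[1] \; , \label{T4}
\end{gather}
such that
\begin{equation} \label{T5}
i \pi = u \quad \text{and} \quad \delta_- \delta_+ = \delta_C \; .
\end{equation}
Below, primes refer to a second system of data
\eqref{T1}--\eqref{T5}, which may equal the first.

\begin{Thm} \label{2B}
(a)~The map $\Hom(G,G') \to \Hom(M_-,M_+')$, $g \mapsto i' g \pi$, is
bijective. In particular, $\id_G$ is the only endomorphism $g$ of $G$ with
$i g \pi = u$. \\[0.1cm]
(b)~Let $M_- \xto{a} N \xto{b} M_+$ be a factorization of $u$, with
$N \in \CL \cap \CR$. There are unique morphisms $s : G \to N$ and
$r : N \to G$ with $s \pi = a$ and $i r = b$. They satisfy $r s = \id_G$, and
thus identify $N$ with $G \oplus \ker r$. \\[0.1cm]
(c)~Let $(z_C,z_-,z_+)$ be a morphism from the triangle \eqref{T1} to its
primed version. There are unique morphisms $z_A : A \to A'$, $z_B : B \to B'$
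and $z_G : G \to G'$ which complete it to morphisms of the triangles
\eqref{T2}, \eqref{T3} and \eqref{T4}.
\end{Thm}

\begin{proof}
(a)~By \eqref{T3}, $G$ is an extension of $A[1]$ by $M_-$, so $G \in \CL$.
Since $M_+' \in \CR$, Lemma~\ref{1B} shows that both maps
\[
\Hom(G,G') \xto{i'_*} \Hom(G,M_+') \xto{\pi^*} \Hom(M_-,M_+')
\]
are bijective.

(b)~Lemma~\ref{1B} gives the existence and uniqueness of $s$ and $r$. We have
$i (r s) \pi = b a = u$, so $r s = \id_G$ by (a). The kernel exists because
$r$ is a split epimorphism in a triangulated category.

(c)~For \eqref{T2}, we use the standard argument of \cite[Prop.~1.1.9]{BBD}.
As $\Hom(A,B')$ and $\Hom(A,B'[-1])$ vanish, there is a unique $z_A$ with
$c_-' z_A = z_C c_-$. Axiom TR3 gives $z_B$, which is unique because
$\Hom(A[1],B') = 0$. Again by TR3, there are morphisms of triangles
$(z_A,z_-,g)$ for \eqref{T3} and $(z_B,h,z_+)$ for \eqref{T4}. For any such
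$g$ and $h$,
\[
i' g \pi = u' z_- = z_+ u = i' h \pi \; .
\]
Hence $g = h$ by (a). This proves both existence and uniqueness of $z_G$.
\end{proof}

\begin{Rem} \label{2C}
Suppose that the orthogonal pair is a weight structure: both classes are
stable under direct factors, and every object $T$ is an extension of some
$T_{\ge 1} \in \CC_{\ge 1}$ by some $T_{\le 0} \in \CC_{\le 0}$. For
$T \in \CL$, the morphism $T \to T_{\ge 1}$ is zero, so $T$ is a retract of
$T_{\le 0}$. Hence $\CL = \CC_{\le 0}$, and dually, $\CR = \CC_{\ge 0}$. By
\eqref{T3} and \eqref{T4}, $G$ then lies in the heart, and we recover the
abstract statements \cite[Thm.~2.4, Cor.~2.5]{W2}. This is the earlier route
to purity of $G$. It will not be used in the next section.
\end{Rem}

\section{Boundary motive and interior motive}
\label{3}

Let $X$ be a smooth scheme. We recall the set-up of \cite[Sect.~4]{W2}. The
finite correspondences on $X$ whose transposes are again finite
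correspondences form an algebra $c_{1,2}(X,X)$. It acts on the exact triangle
\[
\dMgm(X) \longto \Mgm(X) \longto \Mcgm(X) \longto \dMgm(X)[1]
\]
from \cite{W1}; let $\bar{c}_{1,2}(X,X)$ be the quotient which acts
faithfully. An idempotent $e \in \bar{c}_{1,2}(X,X) \otimes_\BZ F$ cuts out
an exact triangle
\begin{equation} \label{T6}
\dMgm(X)^e \xto{v_-} \Mgm(X)^e \xto{u} \Mcgm(X)^e \xto{v_+} \dMgm(X)^e[1]
\end{equation}
in $\DeffgM_F$. This triangle carries an action of the algebra
\[
GCen(e) := \{ z \in \bar{c}_{1,2}(X,X) \otimes_\BZ F \mid ze = eze \} \; .
\]

\begin{Ass} \label{3A}
The motive $\dMgm(X)^e$ is without weights $-1$ and $0$.
\end{Ass}

Choose an exact triangle
\[
C_{\le -2} \xto{c_-} \dMgm(X)^e \xto{c_+} C_{\ge 1}
\xto{\delta_C} C_{\le -2}[1]
\]
with $C_{\le -2} \in \CC_{\le -2}$ and $C_{\ge 1} \in \CC_{\ge 1}$.

\begin{Thm}[{Wildeshaus \cite[Thm.~4.3]{W2}}] \label{Main}
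Under Assumption~\ref{3A}, the following hold. \\[0.1cm]
(a)~$\Mgm(X)^e$ is without weight $-1$, and $\Mcgm(X)^e$ is without weight
$1$. The objects $\Gr_0 \Mgm(X)^e$ and $\Gr_0 \Mcgm(X)^e$ exist, are
effective Chow motives, and are naturally acted upon by $GCen(e)$. \\[0.1cm]
(b)~They fit into canonical, $GCen(e)$-equivariant exact triangles
\begin{gather*}
C_{\le -2} \xto{v_- c_-} \Mgm(X)^e \xto{\pi_0} \Gr_0 \Mgm(X)^e
\xto{\delta_-} C_{\le -2}[1] \; , \\
C_{\ge 1} \xto{\delta_+} \Gr_0 \Mcgm(X)^e \xto{i_0} \Mcgm(X)^e
\xto{(c_+[1]) v_+} C_{\ge 1}[1] \; .
\end{gather*}
(c)~Exactly one morphism $\alpha : \Gr_0 \Mgm(X)^e \to \Gr_0 \Mcgm(X)^e$
satisfies $i_0 \alpha \pi_0 = u$. It is a $GCen(e)$-equivariant isomorphism,
and $\delta_- \alpha^{-1} \delta_+ = \delta_C$. \\[0.1cm]
(d)~For every $N \in \CHM_F$, the maps
\begin{gather*}
\pi_0^* : \Hom \bigl( \Gr_0 \Mgm(X)^e , N \bigr) \longto
\Hom \bigl( \Mgm(X)^e , N \bigr) \; , \\
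i_{0,*} : \Hom \bigl( N , \Gr_0 \Mcgm(X)^e \bigr) \longto
\Hom \bigl( N , \Mcgm(X)^e \bigr)
\end{gather*}
are bijective. \\[0.1cm]
(e)~Every factorization of $u$ through an object $N$ of $\CHM_F$ canonically
exhibits $\Gr_0 \Mgm(X)^e \cong \Gr_0 \Mcgm(X)^e$ as a direct factor of $N$,
and singles out a complement.
\end{Thm}

\begin{proof}
By Corollary~\ref{1E}, Section~\ref{2} applies to the triangle \eqref{T6},
with $A = C_{\le -2}$ and $B = C_{\ge 1}$, and all Chow motives lie in
$\CL \cap \CR$. Let $G$ be the object constructed there.

By Corollary~\ref{1F}, the morphism $u$ factors as
\begin{equation} \label{T7}
\Mgm(X)^e \to \Mgm(X) \to \Mgm(Y) \to \Mcgm(X) \to \Mcgm(X)^e \; ,
\end{equation}
with $Y$ smooth and projective. By Theorem~\ref{2B}~(b), $G$ is a direct
factor of $\Mgm(Y)$. \emph{Therefore, $G$ is an effective Chow motive.}

The triangles \eqref{T3} and \eqref{T4} now show that $\Mgm(X)^e$ is without
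weight $-1$, that $\Mcgm(X)^e$ is without weight $1$, and that we may take
\[
\bigl( \Gr_0 \Mgm(X)^e , \pi_0 \bigr) = (G,\pi) \; , \quad
\bigl( \Gr_0 \Mcgm(X)^e , i_0 \bigr) = (G,i) \; .
\]
They are the triangles in (b). Theorem~\ref{2B}~(c), applied to the identity
of \eqref{T6}, shows that they are independent of all choices, up to unique
isomorphism. Applied to $z \in GCen(e)$, it extends $z$ to both triangles,
with the same endomorphism $z_G$ of $G$. By uniqueness, the extension is
$F$-linear in $z$ and respects products. This proves (a) and (b).

Part (c) holds with $\alpha = \id_G$, by \eqref{T5} and
Theorem~\ref{2B}~(a). Part (d) is Lemma~\ref{1B}, and part (e) is
Theorem~\ref{2B}~(b).
\end{proof}

The motive $G$ is the \emph{$e$-part of the interior motive} of $X$
\cite[Def.~4.9]{W2}. The following special case \cite[Cor.~4.4]{W2} can now
be proved without any mention of weights.

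\begin{Cor} \label{3B}
If $\dMgm(X)^e = 0$, then $\Mgm(X)^e \cong \Mcgm(X)^e$ is an effective Chow
motive.
\end{Cor}

\begin{proof}
The morphism $u$ is an isomorphism, and by \eqref{T7}, it factors through
$\Mgm(Y)$. So $\Mgm(X)^e$ is a retract of $\Mgm(Y)$.
\end{proof}

\end{document}
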